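\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lhom}{\mathrm{hom}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\gap}{\mathrm{gap}}

\begin{document}
\title[Infinite entropy below Lipschitz regularity]{Ergodic measures with infinite entropy below Lipschitz regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every non-Lipschitz modulus of continuity $\omega$, generic maps and homeomorphisms in the $\omega$-closure of the (bi-)Lipschitz ones have ergodic measures with infinite entropy. In fact, near each periodic point an iterate realizes every aperiodic measure-preserving automorphism. Among all $\alpha$-H\"older maps, ergodic measures with infinite entropy exist on an open and dense set. Among all bi-H\"older homeomorphisms of a torus they are not generic. This answers a question of Catsigeras and Troubetzkoy.
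\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a smooth compact manifold of dimension $m\ge1$, possibly with boundary. We embed $M$ in a Euclidean space and write $d$ for the Euclidean distance and $\vol$ for the volume of $M$. The continuous self-maps of $M$ form the space $C^0(M)$ and the homeomorphisms form the space $\Hom(M)$, both with the uniform topology.

A \emph{modulus} is a concave homeomorphism $\omega$ of $[0,\infty)$. It is \emph{non-Lipschitz} if $\omega(t)/t\to\infty$ as $t\to0$. Put
$$[u]_\omega:=\sup_{x\ne y}\frac{|u(x)-u(y)|}{\omega(d(x,y))},\qquad \|u\|_\omega:=\|u\|_\infty+[u]_\omega .$$
Let $C^\omega(M)$ be the space of self-maps with $\|f\|_\omega<\infty$, with distance $\|f-g\|_\omega$. Let $\Hom^\omega(M)$ be the space of homeomorphisms with $f,f^{-1}\in C^\omega(M)$, with distance $\|f-g\|_\omega+\|f^{-1}-g^{-1}\|_\omega$. If $\omega(t)=t^\alpha$ we write $\alpha$ in place of $\omega$. For a smooth map $\Theta$ and bounded $u,v$ one has
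\begin{equation}\label{eqComp}
\|\Theta\circ u-\Theta\circ v\|_\omega\le C(1+\|u\|_\omega)\|u-v\|_\omega ,
\end{equation}
so these topologies do not depend on the embedding and can be read in charts.

Let $c^\omega(M)$ be the closure of the Lipschitz maps in $C^\omega(M)$. Let $\lhom^\omega(M)$ and $\lhom^\omega_\vol(M)$ be the closures in $\Hom^\omega(M)$ of the bi-Lipschitz homeomorphisms and of the volume-preserving bi-Lipschitz homeomorphisms. Throughout, $\omega$ is non-Lipschitz and $\X$ is any one of the spaces
$$C^0(M),\ c^\omega(M)\quad(m\ge1),\qquad \Hom(M),\ \lhom^\omega(M),\ \lhom^\omega_\vol(M)\quad(m\ge2).$$
All are Baire spaces. A property is \emph{generic} if it holds on a dense $G_\delta$-set.

We call a compact set $\Lambda=F(\Lambda)$ \emph{universal} for a map $F$ if every aperiodic automorphism of a standard probability space is isomorphic to $(M,\nu,F)$ for some $F$-invariant measure $\nu$ whose support is $\Lambda$. Our main result is the following.

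\begin{maintheorem}\label{T1}
A generic $f\in\X$ has periodic points, and every neighborhood of every periodic point, of least period $p$, contains a Cantor set that is universal for $f^p$. In particular $f^p$ has a mixing measure $\nu$ such that $\mu=\frac1p\sum_{j<p}f^j_*\nu$ is $f$-ergodic and $h_\mu(f)=+\infty$.
\end{maintheorem}

\noindent{\bf Remark.} The hypothesis on $\omega$ is necessary. If it fails, all maps in $C^\omega(M)$ are Lipschitz and have finite entropy \cite[Theorem 3.2.9]{KH}. The period is also needed in general: a map exchanging the two components of a disconnected $M$ has no mixing measure.

\medskip

Yano \cite{Y} showed that infinite topological entropy is generic in $C^0(M)$ and, for $m\ge2$, in $\Hom(M)$. De Faria, Hazard and Tresser \cite{FHT} extended this to $\lhom^\alpha(M)$, and Johansson and Mescolini \cite{JM} to flows of time-periodic vector fields with a non-Lipschitz Osgood modulus. Infinite topological entropy does not by itself provide an ergodic measure with infinite entropy. The last assertion of Theorem \ref{T1} for $C^0(M)$ and $\Hom(M)$ is the main result of Catsigeras and Troubetzkoy \cite{CT}, who asked whether it holds for regularities between continuous and Lipschitz, and in particular for H\"older maps. Our proof does not use their results.

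It is also shown in \cite{CT} that generically some periodic measure is a limit of ergodic measures with infinite entropy. Chandgotia and Meyerovitch \cite[Theorem 1.3]{CM} proved that $M$ itself is universal for $C^0$-generic \emph{conservative} homeomorphisms. We extend both statements.

\begin{maintheorem}\label{T2}
{\rm a)} For a generic $f\in\X$ and every $h\in[0,+\infty]$, each ergodic measure of $f$ is a weak$^*$ limit of ergodic measures with entropy $h$.

{\rm b)} If $M$ is connected and $m\ge2$, then $M$ is universal for a generic $f\in\lhom^\omega_\vol(M)$.
\end{maintheorem}

Lipschitz maps are not dense in $C^\alpha(M)$, so Theorem \ref{T1} leaves open the question for the full H\"older spaces. For maps the answer there is stronger in two ways: the property is robust, and the copies are topological. Let $\mathcal C=\{0,1\}^{\N}$.

\begin{maintheorem}\label{T3}
Let $0<\alpha<1$ and $m\ge1$. There is an open and dense subset of $C^\alpha(M)$ each of whose members has an iterate containing a subsystem topologically conjugate to the shift on $\mathcal C^{\N}$. Each of these maps has an ergodic measure with infinite entropy, which is the average of a mixing measure of that iterate.
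\end{maintheorem}

The shift on $\mathcal C^\N$ contains every continuous self-map of a zero-dimensional compact metric space. For homeomorphisms the answer in the full space is negative, so the restriction to $\lhom^\omega(M)$ in Theorem \ref{T1}, and in \cite{FHT}, cannot be dropped.

\begin{maintheorem}\label{T4}
For every non-Lipschitz $\omega$ and every $m\ge1$, the space $\Hom^\omega(\T^m)$ has an isolated point with zero topological entropy.
\end{maintheorem}

To prove Theorems \ref{T1} and \ref{T2} we introduce \emph{rich} maps (Definition \ref{defGrid}). For these, every transition between the cells of some arbitrarily fine cover is carried by as many disjoint Markov boxes as we wish. The main steps are as follows.

\begin{description}
\item[Lemma \ref{lemRich}] \emph{A generic $f\in\X$ is rich.}
\item[Lemma \ref{lemRefine}] \emph{Every primitive Markov graph of a rich map has a primitive refinement of any multiplicity.}
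\item[Lemma \ref{lemCode}] \emph{A sequence of refinements converges to a universal set.}
\end{description}

\noindent The main tool for Theorem \ref{T3} is

\begin{description}
\item[Lemma \ref{lemCover}] \emph{After a small H\"older perturbation, the image of a Cantor set covers a cube at least twice at every scale of a geometric sequence.}
\end{description}

Markov boxes attached to a decomposition into cells come from the proofs that shadowing is $C^0$-generic \cite{PP,GL}, and our crossings are covering relations in the sense of \cite{ZG}. What we add is a Lipschitz bound on the perturbation that is independent of the scale. Lemma \ref{lemCode} follows the method of successive approximate embeddings used in \cite{CM}. The covering in Lemma \ref{lemCover} plays the role of a blender \cite{BD}, and random translations of the pieces of a Cantor set were used for related purposes in \cite{MY,BDE}.

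\section{Construction of Markov grids}

\begin{definition}\label{defGrid}
A \emph{Markov graph} for $F\in C^0(M)$, with \emph{mesh} $\e$ and \emph{multiplicity} $N$, is a finite directed multigraph with pairwise disjoint compact sets $B_e\subset M$, indexed by its edges, such that:
\begin{enumerate}[i)]
\item From one vertex to another, or to itself, there are either no edges or exactly $N$ edges. These are labelled $1,\dots,N$ and form a \emph{bundle}. The union of the sets of a bundle has diameter less than $\e$.
\item Each closed walk $e_0\dots e_{n-1}$ is \emph{realized}: there is $x=F^n(x)$ with $F^j(x)\in B_{e_j}$ for $0\le j<n$.
\end{enumerate}
It is a \emph{grid} if in addition:
\begin{enumerate}[i)]\setcounter{enumi}{2}
\item The vertices are nonempty compact sets of diameter less than $\e$, called \emph{cells}, which cover $M$. If $e$ starts at $Q$ then $B_e\subset Q$. If $F(Q)\cap Q'\neq\emptyset$ then there is a bundle from $Q$ to $Q'$.
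\end{enumerate}
We call $F$ \emph{rich} if it has grids of every mesh and multiplicity.
\end{definition}

This section proves the following lemma.

\begin{lemma}\label{lemRich}
A generic $f\in\X$ is rich.
\end{lemma}

\noindent{\bf Cells.} Triangulate $M$ smoothly and cut each simplex into $m+1$ cubes. Then $M$ is a finite union of smoothly embedded copies of $[0,1]^m$ with disjoint interiors. Reparametrizing by successive conditional distribution functions, we may assume that $\vol$ has constant density on each copy. For $\delta=1/n$, divide each copy into cubes of side $\delta$. These are our cells.

Each cell $Q$ has a chart $\kappa_Q\colon Q\to[-1,1]^m$ taking $\vol$ to a multiple of Lebesgue measure, and $\delta\kappa_Q$ is bi-Lipschitz with a constant independent of $Q$ and $\delta$. The open set $Q^\circ:=\kappa_Q^{-1}((-1,1)^m)$ misses $\partial M$ and all other cells. The \emph{depth} of $x\in Q$ is $d(x,M\setminus Q^\circ)/\delta$. It is comparable to the distance from $\kappa_Q(x)$ to the boundary of the cube. There is $c_0\in(0,1]$ such that, for $0<t\le1$, each point of $Q$ is within $t\delta$ of a point of depth at least $c_0t$. The number of cells meeting a ball of radius $R\delta$ is bounded in terms of $R$ and $M$.

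\medskip\noindent{\bf Crossings.} Consider a multigraph whose vertices are the cells. For each edge $e$ starting at $Q$, let $B_e=\kappa_Q^{-1}(R_e)$, where $R_e=\prod_iI_{e,i}\subset(-1,1)^m$ is a product of compact intervals. Fix $u\in\{1,m\}$. We say that $g$ \emph{crosses} these boxes if, for each edge $e$ from $Q$ to $Q'$, we have $g(B_e)\subset Q'^\circ$, and $G=\kappa_{Q'}g\kappa_Q^{-1}$ satisfies the following for each edge $e'$ starting at $Q'$:
\begin{itemize}
\item for $i\le u$, $G_i<\min I_{e',i}$ on the face $x_i=\min I_{e,i}$ of $R_e$, and $G_i>\max I_{e',i}$ on the opposite face;
\item for $i>u$, $G_i(R_e)\subset\operatorname{int}I_{e',i}$.
\end{itemize}
This is a $C^0$-open condition.

\begin{lemma}\label{lemCross}
If $g$ crosses the boxes, then every closed walk is realized.
\end{lemma}

\begin{proof}
Let $G^j$ be the expression of $g$ on $R_{e_j}$, with $j$ taken modulo $n$. On $\prod_jR_{e_j}$ consider the functions $G^j_i(x^j)-x^{j+1}_i$. Such a function has opposite signs on the two faces given by the variable $x^j_i$ if $i\le u$, and by the variable $x_i^{j+1}$ if $i>u$. Each variable is used once. The Poincar\'e--Miranda theorem gives a common zero, which is the required orbit.
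\end{proof}

\begin{lemma}\label{lemDisc}
Let $P_1,\dots,P_k$ be disjoint boxes or closed balls in $(-1,1)^m$, where $m\ge2$ or $k=1$. Let $A_i$ be orientation-preserving affine maps such that the sets $A_i(P_i)$ are disjoint and lie in $(-1,1)^m$. Then there is a compactly supported diffeomorphism $\theta$ of $(-1,1)^m$ equal to $A_i$ near $P_i$. If $m\ge2$ and all $\det A_i=1$, it can be taken volume-preserving. For data in a compact family, its bi-Lipschitz constant can be taken bounded.
\end{lemma}

\begin{proof}
Existence is the disc theorem \cite[Chapter 8, \S3]{H}, applied to slightly larger smooth convex bodies. If all $\det A_i=1$, then $\theta^*dx-dx$ has integral zero and compact support in the connected open set $(-1,1)^m\setminus\bigcup P_i$. So it has a primitive with compact support in that set, and Moser's argument \cite{Mo} corrects $\theta$ there.

For nearby data $(\tilde P_i,\tilde A_i)$, precompose $\theta$ with a diffeomorphism that is $C^1$-close to the identity and equals $A_i^{-1}\tilde A_i$ near $\tilde P_i$. It is obtained by cutting off the small affine vector field that generates $A_i^{-1}\tilde A_i$. In the volume-preserving case one cuts off a primitive of its flux form. Thus the bound is locally uniform, hence uniform on a compact family.
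\end{proof}

The set $f(Q)$ may barely touch a cell $Q'$, and a perturbation making use of such a contact could need a large Lipschitz constant. The next lemma removes these contacts.

\begin{lemma}\label{lemGeneral}
Let $f$ be a Lipschitz map, or a bi-Lipschitz homeomorphism with $m\ge2$. There are $L,\eta>0$ such that, for all small $\delta$, there is an $L$-Lipschitz map, respectively an $L$-bi-Lipschitz homeomorphism, $f_1$ within $\delta$ of $f$ with this property:
\begin{itemize}
\item[$(*)$] if $f_1(Q)\cap Q'\ne\emptyset$, then $f_1$ sends some point of depth at least $\eta$ in $Q$ to a point of depth at least $\eta$ in $Q'$.
\end{itemize}
If the homeomorphism $f$ preserves volume, so does $f_1$. If $f$ is any homeomorphism, $m\geq2$ and $\delta$ is fixed, there are homeomorphisms $f_1$ arbitrarily near $f$ satisfying $(*)$ for some $\eta>0$.
\end{lemma}

\begin{proof}
Fix a finite atlas of charts into a closed half-space. For $m\ge2$ we make them volume-preserving by integrating the density along a coordinate tangent to the boundary.

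We first describe one move. Let $h$ be $L'$-(bi-)Lipschitz and let $d(h(Q),Q')<t\delta$, with $t\le1$. Choose $a\in Q$ and $b\in Q'$ of depth at least $c_0t$ with $d(h(a),b)\le(L'+2)t\delta$. We can make $a$ go to $b$ by changing $h$ by at most $Kt\delta$, within distance $Kt\delta$ of $a$, so that the new map is $K$-(bi-)Lipschitz. Here $K$ depends only on $L'$ and $M$. For maps, replace $h$ by $(1-\beta)h+\beta b$ in a chart at $b$, where $\beta$ is a bump function of radius $t\delta$ at $a$. For homeomorphisms, the point $h^{-1}(b)$ is within $L'(L'+2)t\delta$ of $a$, and both points are at distance at least $c_0t\delta/L'$ from $\partial M$. Apply Lemma \ref{lemDisc}, with $k=1$, in a chart cube of side comparable to $t\delta$. It gives a volume-preserving $\theta$ with $\theta(a)=h^{-1}(b)$, and we replace $h$ by $h\circ\theta$.

Now consider the pairs $(Q,Q')$ with $d(f(Q),Q')\le\delta$. Each $Q$ is the first cell of boundedly many of them. So we can color the pairs with $J$ colors, $J$ independent of $\delta$, in such a way that distinct pairs of the same color have first cells more than $2\delta$ apart.

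Treat the colors in order. At stage $j$ the current map $h$ has a constant $L_{j-1}$ independent of $\delta$. Put $t_0=1$ and choose $t_j$ with
$$K(L_{j-1})\,t_j<\frac{c_0}{2J}\min_{i<j}t_i .$$
Make the move with $t=t_j$ for every pair of color $j$ such that $d(h(Q),Q')<t_j\delta$. These moves have disjoint supports, and none affects the first cell of another pair of color $j$. The later stages change the map by less than $c_0t_j\delta/2$ in total. Hence for each pair of color $j$, either $f_1(Q)$ misses $Q'$, or $f_1(a)$ has depth at least $c_0t_j/2$ in $Q'$. The total change is less than $\delta/2$, so uncolored pairs remain disjoint. This proves $(*)$ with $\eta=\frac12c_0\min t_j$.

For an arbitrary homeomorphism $h$, a pair with $h(Q)\cap Q'\ne\emptyset$ can be made to satisfy $h(Q^\circ)\cap Q'^\circ\ne\emptyset$ by an arbitrarily small move of the same kind. This property and disjointness are both open, so we treat the finitely many pairs one at a time.
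\end{proof}

\begin{proof}[Proof of Lemma \ref{lemRich}]
Fix $\e$ and $N$. It suffices to show that the maps with a grid of mesh $\e$ and multiplicity $N$ contain an open and dense set. Take $f\in\X$. Unless $\X=\Hom(M)$, we may assume that $f$ is Lipschitz or bi-Lipschitz, as appropriate; we call these the Lipschitz cases. A constant is \emph{uniform} if it does not depend on $\delta$.

\smallskip\noindent{\bf Step 1. The graph.} Take $f_1$ from Lemma \ref{lemGeneral}. Put a bundle of $N$ edges from $Q$ to $Q'$ exactly when $f_1(Q)\cap Q'\ne\emptyset$. For such an edge $e$ write $F_e=\kappa_{Q'}f_1\kappa_Q^{-1}$. By $(*)$ we can choose points $a_e\in\kappa_Q(Q^\circ\cap f_1^{-1}Q'^\circ)$, distinct for distinct edges starting at $Q$. For small $r$, the cubes $a_e+[-r,r]^m$ of these edges are disjoint and lie in the same open sets.

In the Lipschitz cases there are uniform $D,L,r_0$ with the following properties. At most $D$ edges start at each cell, and their points $a_e$ are $r_0$-separated. The points $a_e$ and $F_e(a_e)$ are at distance at least $r_0$ from the boundary of the cube. The map $F_e$ is defined and $L$-(bi-)Lipschitz on $B(a_e,r_0)$. For homeomorphisms, moreover, at most $D$ edges end at each cell and their points $F_e(a_e)$ are $r_0$-separated. For $\X=\Hom(M)$, let $D$ be any bound for the numbers of incoming and outgoing edges.

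\smallskip\noindent{\bf Step 2. Maps.} Fix a uniform $r$ as above and put $R_e=a_e+[-r/2,r/2]^m$ and $t=1-r/4$. All boxes $R_e$ lie in $(-t,t)^m$. Let $A_e$ be the nearest-point projection onto $R_e$ followed by the positive homothety of $R_e$ onto $[-t,t]^m$. Replace $F_e$ by $(1-\beta)F_e+\beta A_e$, where $\beta$ is a bump function equal to $1$ on $R_e$ and supported in $a_e+[-r,r]^m$. The resulting map $g$ crosses the boxes with $u=m$ and has a uniform Lipschitz constant. Each modified point is still sent into the same open cell.

\smallskip\noindent{\bf Step 3. Homeomorphisms.} We take $g=\psi\circ f_1\circ\chi$, where $\chi$ and $\psi$ are diffeomorphisms supported in the union of the open cells. Choose positive numbers $r,R,\sigma,\tau$, with $\tau<r$, such that:
\begin{itemize}
\item $F_e(a_e+[-r,r]^m)\subset D_e:=\overline B(F_e(a_e),R)$, and the balls $D_e$ of the edges ending at one cell are disjoint and lie in $(-1,1)^m$;
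\item the points $y_e^\pm:=F_e(a_e\pm r\mathbf e_1)$ satisfy $|y_e^+-y_e^-|\ge\sigma$;
\item $F_e$ sends the two end faces of $P_e:=a_e+[-r,r]\times[-\tau,\tau]^{m-1}$ to within $\sigma/4$ of $y_e^-$ and $y_e^+$ respectively.
\end{itemize}
Put $\lambda=1/(4R)$ and $\ell=\lambda\sigma/4$, and choose $\zeta>0$ with
\begin{equation}\label{eqZeta}
2R\zeta\le\tau/(8D).
\end{equation}
Number the edges ending at each cell by $j(e)\in\{1,\dots,D\}$. Let $A_e$ be the composition of three maps. The first is an orientation-preserving isometry sending the midpoint of $y_e^\pm$ to $0$ and $y_e^+$ to the positive first axis. The second is $\operatorname{diag}(\lambda,\zeta,\dots,\zeta)$. The third is translation by $\frac{j(e)\tau}{2D}\mathbf e_2$.

Since $D_e$ lies within $2R$ of the midpoint, the sets $A_e(D_e)$ of the edges ending at one cell are disjoint and lie in $[-\frac12,\frac12]\times(-\tau,\tau)^{m-1}$. Also, $A_eF_e$ sends the end faces of $P_e$ into $\{x_1\le-\ell\}$ and $\{x_1\ge\ell\}$ respectively.

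For the edges starting at one cell, choose disjoint boxes $R_e=I_e\times[-\tau,\tau]^{m-1}$ with $I_e\subset(-\ell,\ell)$. Apply Lemma \ref{lemDisc} in each cell to obtain $\chi$, which sends $R_e$ onto $P_e$ by an affine map with positive diagonal linear part, and $\psi$, which equals $A_e$ on $D_e$. Then $g$ crosses the boxes with $u=1$. Since $\chi$ and $\psi$ preserve every cell, $g(Q)$ meets $Q'$ exactly when $f_1(Q)$ does.

In the Lipschitz cases we take
$$R=mLr,\qquad\sigma=\frac{2r}{L},\qquad\tau=\frac r{2mL^2},\qquad\zeta=\lambda^{-1/(m-1)} .$$
Then $\ell=1/(8mL^2)$ does not depend on $r$, and $\zeta\to0$ as $r\to0$. So for a sufficiently small uniform $r$ all the requirements hold, including \eqref{eqZeta}, and the $I_e$ can be taken of length $2r$ and at mutual distance at least $r$. All the affine maps now have determinant $1$, and the data in Lemma \ref{lemDisc} lie in a compact family independent of $\delta$. Hence $\chi$ and $\psi$ preserve volume and have uniform bi-Lipschitz constants.

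\smallskip\noindent{\bf Step 4. Conclusion.} As $\delta\to0$, we have $g\to f$ uniformly, and $g^{-1}\to f^{-1}$ uniformly for homeomorphisms. In the Lipschitz cases the (bi-)Lipschitz constant of $g$ stays bounded, so
$$[g-f]_\omega\le\sup_{t>0}\frac{\min\{Ct,\,2\|g-f\|_\infty\}}{\omega(t)}\longrightarrow0,$$
because $\omega$ is non-Lipschitz. The same holds for the inverses. Thus $g\to f$ in $\X$.

Every $g'$ that is $C^0$-near $g$ crosses the same boxes, and $g'(Q)$ misses $Q'$ whenever there is no edge from $Q$ to $Q'$. By Lemma \ref{lemCross}, $g'$ has a grid of multiplicity $N$, and its mesh is $\e$ if $\delta$ is small.
\end{proof}

\section{Universal sets of rich maps}

In this section we prove Theorems \ref{T1} and \ref{T2}. No further perturbation is needed.

For each grid of $F$ there is $\eta>0$ such that
\begin{equation}\label{eqEta}
d(F(Q),Q')<\eta\ \Longrightarrow\ \text{there is a bundle from $Q$ to $Q'$.}
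\end{equation}
Thus, if $F$ is rich, for every $\e$ there is $\eta$ such that each periodic $\eta$-pseudo-orbit is $\e$-shadowed by a periodic orbit of the same length. In particular $F$ has periodic points.

Every iterate $F^p$ of a rich map is rich. To see this, keep the cells of a grid of $F$. Whenever there is a walk $e_0\dots e_{p-1}$ from $Q$ to $Q'$, fix one. The $N$ walks obtained by changing the label of $e_0$ form the new bundle, with the sets $\bigcap_{j<p}F^{-j}B_{e_j}$.

A Markov graph $H$ is \emph{primitive} if, for some $n\ge1$, each vertex is joined to each vertex by a walk of length $n$. Its sets $B_e$ are then nonempty. We write $|H|$ for their union and $\gap(H)$ for the least distance between two of them, or $1$ if there is only one.

\begin{definition}
Let $H,H'$ be primitive Markov graphs with meshes $\e,\e'$. A walk $e'_1\dots e'_n$ of $H'$ \emph{traces} a walk $e_1\dots e_n$ of $H$ if, for each $j$, all sets of the bundle of $e'_j$ lie within $\e'$ of $B_{e_j}$. We say that $H'$ \emph{refines} $H$ if $\e'\le\min\{\e/2,\gap(H)/10\}$ and every finite walk of $H$ is traced by a walk of $H'$.
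\end{definition}

\begin{lemma}\label{lemRefine}
Let $F$ be rich, let $H$ be a primitive Markov graph for $F$, and let $N\ge1$. Then $H$ has a refinement $H'$ of multiplicity $N$ such that $|H'|$ lies within $\e'$ of $|H|$.
\end{lemma}

\begin{proof}
Take a grid $H^*$ of multiplicity $N$ and mesh $\e'\le\min\{\e/2,\gap(H)/10\}$. Each of its cells meets at most one set of $H$. Define a graph $\widetilde H$ whose vertices are the pairs $(Q,v)$ of vertices of $H^*$ and $H$. Its edges from $(Q,v)$ to $(Q',v')$ are the pairs $(e^*,e)$ such that $e^*$ goes from $Q$ to $Q'$, $e$ goes from $v$ to $v'$, and $Q\cap B_e\ne\emptyset$. Give this edge the set and the label of $e^*$. Since $e^*$ determines $e$, this is a Markov graph of multiplicity $N$. Each of its walks traces its projection to $H$.

Every closed walk of $H$ lifts to a closed walk of $\widetilde H$ of the same length. Indeed, realize it by a periodic orbit and choose a cell containing each point.

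We claim that some primitive strongly connected component of $\widetilde H$ lifts every finite walk of $H$. Otherwise choose, for each primitive component, a walk that it does not lift. Since $H$ is primitive, all these walks occur in one closed walk whose length $q$ is a prime larger than the number of vertices of $\widetilde H$. This closed walk lifts to some component. The period of that component divides $q$ and is less than $q$, so the component is primitive. It lifts all the chosen walks, a contradiction. Let $H'$ be a component given by the claim.
\end{proof}

\begin{lemma}\label{lemCode}
Let $H_0,H_1,\dots$ be primitive Markov graphs for $F$ such that $H_k$ has multiplicity $2^k$ and $H_{k+1}$ refines $H_k$. Then
$$\Lambda:=\{x\in M: d(x,|H_k|)\to0\}$$
is universal for $F$.
\end{lemma}

\begin{proof}
Let $\e_k$ be the mesh of $H_k$, and let $T$ be an aperiodic automorphism of a standard probability space $(Z,\mathbb P)$. Take Borel sets $A_1,A_2,\dots$ separating the points of $Z$. Identify the labels of $H_k$ with $\{0,1\}^k$ and put $\ell_k=(1_{A_1},\dots,1_{A_k})$. We construct measurable maps $e_k$ from $Z$ to the edges of $H_k$ with the following properties, modulo null sets.
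\begin{enumerate}[a)]
\item The sequence $(e_k(T^nz))_{n\in\mathbb Z}$ is a walk, and $e_k(z)$ has label $\ell_k(z)$.
\item The edge $e_k(z)$ lies in any given bundle with probability at least some $b_k>0$.
\item If $k\ge1$, then $B_{e_k(z)}$ lies within $\e_k$ of $B_{e_{k-1}(z)}$ for $z$ outside a set $Z_k$ with $\mathbb P(Z_k)\le2^{-k-1}\min_{j<k}b_j$.
\end{enumerate}

Choose $q$ such that any two vertices of $H_k$ are joined by a walk of length $q$ passing through every bundle. Since $T$ is aperiodic, for any $n>q$ there is a measurable set $A$ that almost every orbit visits with gaps between $n$ and $2n$; one takes a maximal set whose first $n$ images are disjoint. These visits cut the orbits into blocks. In each block, omit the last $q$ positions. On the remaining positions choose a walk of $H_k$ tracing the walk given by $e_{k-1}$, or any walk if $k=0$. Fill the omitted positions with connecting walks that pass through every bundle. Finally, change the labels as required by a).

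Each choice can be made by a fixed rule from finitely many data, so $e_k$ is measurable. Properties a) and b) are clear. The omitted positions form a set of probability at most $q/n$, so c) holds if $n$ is large.

By the Borel--Cantelli lemma, almost every $z$ lies in only finitely many $Z_j$. If $z\notin\bigcup_{j>k}Z_j$, the sets $B_{e_j(z)}$ converge to a point $\Phi(z)$, and
\begin{equation}\label{eqNear}
d(\Phi(z),B_{e_k(z)})\le\sum_{j>k}\e_j\le2\e_{k+1}\le\gap(H_k)/5 .
\end{equation}
So $\Phi(z)$ determines $e_k(z)$, and hence $\ell_k(z)$, for all large $k$. Therefore $\Phi$ is injective on a set of full measure. The consecutive edges $e_k(z)$ and $e_k(Tz)$ lie on a closed walk, so $F(B_{e_k(z)})$ meets $B_{e_k(Tz)}$. Letting $k\to\infty$ gives $F\circ\Phi=\Phi\circ T$. Thus $\Phi$ is an isomorphism onto $(M,\nu,F)$, where $\nu=\Phi_*\mathbb P$.

The set $\Lambda$ is closed and contains $\Phi(z)$ almost surely, so it contains the support of $\nu$. Conversely, fix a bundle of $H_k$. By b) and c), with positive probability $e_k(z)$ lies in this bundle and \eqref{eqNear} holds. So every point of $|H_k|$ is within $\e_k+2\e_{k+1}$ of the support. Hence the support equals $\Lambda$, and in particular $F(\Lambda)=\Lambda$.
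\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{lemRich} we may assume that $f$ is rich. Then it has periodic points. Let $x_0$ have least period $p$, and put $F=f^p$. Let $H_0$ consist of one vertex and one loop, with the set $\{x_0\}$ and an arbitrarily small mesh $\e_0$. Lemma \ref{lemRefine} gives graphs $H_k$ to which Lemma \ref{lemCode} applies.

For each $k$, the resulting set $\Lambda$ lies within $2\e_{k+1}\le\gap(H_k)/5$ of $|H_k|$. So it lies within $\e_0$ of $x_0$ and is totally disconnected. It is the support of a non-atomic measure, hence it is a Cantor set.

If $\nu$ is $f^p$-ergodic, then $\mu=\frac1p\sum_{j<p}f_*^j\nu$ is $f$-ergodic. The $f^p$-invariant measures $\nu$ and $f^j_*\nu$ are factors of each other, so they have equal entropy. Therefore
\begin{equation}\label{eqEntropy}
h_\mu(f)=h_\nu(f^p)/p .
\end{equation}
To finish, take for $T$ the Bernoulli shift over $[0,1]$ with Lebesgue measure.
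\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $f$ be rich.

a) Given an ergodic measure, take a recurrent point $x$ that is generic for it. Long orbit segments that start at $x$ and return near $x$ are periodic pseudo-orbits. By shadowing, the measure is a limit of periodic measures, as was shown for $C^0$-generic maps in \cite{CT2}. Given a periodic point $x_0$ of least period $p$, apply Theorem \ref{T1} to an aperiodic ergodic automorphism with entropy $ph$. By \eqref{eqEntropy}, the measure $\mu$ has entropy $h$. As the neighborhood of $x_0$ shrinks, $\mu$ tends to the measure on the orbit of $x_0$.

b) We first show that every grid of $f$ is primitive. Let $W_n$ be the union of the cells reached from a given cell by walks of length $n$. By \eqref{eqEta}, $W_{n+1}$ contains a neighborhood of $f(W_n)$. Since $M$ is connected and $f$ preserves volume, $\vol(W_{n+1})>\vol(W_n)$ unless $W_n=M$. There are finitely many unions of cells, so $W_n=M$ for some $n$. All cells are then reached at all later times.

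Now choose grids $H_k$ of multiplicity $2^k$ and mesh $\e_k\le\min\{\e_{k-1}/2,\gap(H_{k-1})/10\}$. A finite walk of $H_{k-1}$ extends to a closed walk and so is followed by an orbit. The cells of $H_k$ visited by that orbit give a tracing walk. Hence Lemma \ref{lemCode} applies. The set $|H_k|$ meets every cell of $H_k$, so $\Lambda=M$.
\end{proof}

\section{Robust coverings in the full H\"older space}

In this section we prove Theorem \ref{T3}. A map in $C^\alpha(M)$ may oscillate, at every scale, much more than any perturbation we are allowed to add. So we cannot prescribe the perturbed map on boxes, and we translate the pieces of a Cantor set instead.

We use the supremum norm on $\R^m$, so the balls $\overline B(y,r)$ are cubes. Fix $\rho$ with $2^{-1/\alpha}<\rho<1/2$ and put $\lambda=\rho^\alpha$. Then $1/2<\lambda<1$. Let $K\subset[0,1]^m$ be the self-similar Cantor set obtained by repeatedly keeping the $2^m$ corner cubes of ratio $\rho$. It has $2^{mj}$ \emph{cylinders} of level $j$, each of diameter $\rho^j$.

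\begin{definition}
An \emph{$(n,c)$-covering} for $G\colon K\to\R^m$ is a choice of points $y_P\in\R^m$, for the cylinders $P$ of levels $j\in\{0,n,2n,\dots\}$, such that:
\begin{enumerate}[i)]
\item $\operatorname{dist}(y_P,G(P))\le c\lambda^j$;
\item each point of $\overline B(y_P,c\lambda^j)$ is within $\frac12c\lambda^{j+n}$ of $y_{P'}$ for at least two cylinders $P'\subset P$ of level $j+n$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemCover}
There is $C_0$, depending only on $\rho$ and $\alpha$, with the following property. For all $A>0$ and $0<\e\le1$ there are $n\ge1$ and $0<c\le1$ such that, for every $F\colon K\to\R^m$ with $[F]_\alpha\le A$, some $F+W$ with $\|W\|_\alpha\le C_0\e$ has an $(n,c)$-covering.
\end{lemma}

\begin{proof}
We take $W=\sum_Pt_P1_P$, where $|t_P|\le\e\lambda^j$ for $P$ of level $j\geq1$. Two points whose smallest common cylinder has level $j$ are at distance at least $(1-2\rho)\rho^j$. The values of $W$ at these points differ by at most $2\e\lambda^{j+1}/(1-\lambda)$. Hence $\|W\|_\alpha\le C_0\e$.

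Choose $\gamma$ with $1<\gamma<(2\lambda)^m$. Then choose $\theta>0$ and an integer $q\ge2$ with
$$(2\lambda)^m\Big(1-\frac\theta{2\e^m}\Big)\ge\gamma,\qquad\gamma^{q-1}\lambda^m>1 .$$
Put $n=qk$ and $c=\e\lambda^k/2$, where $k$ is a large integer depending only on $A,\e,m,\rho,\alpha$.

It suffices to construct $W$ and the points $y_P$ down to an arbitrary finite level divisible by $n$. Indeed, the conditions are closed and each $t_P$ and $y_P$ ranges over a bounded set, so a diagonal subsequence gives the full covering.

At the last level choose $y_P\in F(P)$, and work upwards. To \emph{translate} a cylinder $P$ by $t_P$ means to add $t_P$ to the current map $G$ on $P$, and to all points $y_{P'}$ already chosen with $P'\subset P$. This preserves i) and ii) for the cylinders inside $P$. By rescaling, it is enough to describe the passage from level $n$ to level $0$. It will use translations at the levels $k,\dots,n$ only.

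Put $r=c\lambda^n/4$. For $P$ of level $i\le n$, let $E(P)$ be the union of the cubes $\overline B(y_{P'},r)$ over all $P'\subset P$ of level $n$. By i), at every moment
\begin{equation}\label{eqDiam}
\operatorname{diam}E(P)\le C_1\lambda^i,\qquad C_1:=A+C_0+4 .
\end{equation}

\smallskip\noindent{\bf Step 1. Increasing the volume.} We arrange, for $i=n,n-1,\dots,k$, that each $P$ of level $i$ satisfies
$$|E(P)|\ge v_i\lambda^{mi},\qquad v_i:=\min\{\theta,\gamma^{n-i}(c/2)^m\},$$
where $|E|$ is Lebesgue measure. This holds for $i=n$. Suppose that it holds for $i$, and let $P$ have level $i-1$. For each of the $2^m$ cylinders $P'\subset P$ of level $i$, choose a subset of $E(P')$ of volume exactly $v_i\lambda^{mi}$. Translate these cylinders by independent vectors, uniformly distributed in $\overline B(0,\e\lambda^i)$. The expected overlap of two of the subsets is at most $v_i^2\lambda^{mi}/(2\e)^m$. By inclusion and exclusion, some choice of the translations gives
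$$|E(P)|\ge2^mv_i\lambda^{mi}\Big(1-\frac{v_i}{2\e^m}\Big)\ge\gamma v_i\lambda^{m(i-1)} .$$
This completes the induction. Since $\gamma^{n-k}(c/2)^m=(\gamma^{q-1}\lambda^m)^k(\e/4)^m$, we have $v_k=\theta$ for large $k$.

\smallskip\noindent{\bf Step 2. Covering a cube.} Tile $\R^m$ by cubes of side $2c=\e\lambda^k$, and put $C_2=(C_1/\e+2)^m$. For $P$ of level $k$, the set $E(P)$ meets at most $C_2$ tiles by \eqref{eqDiam}. So it fills a proportion at least $\theta':=\theta/(C_2\e^m)$ of some tile, which we assign to $P$. The set $E(K)$ meets at most $C_2\lambda^{-mk}$ tiles. Hence one tile $S$ is assigned to $J\ge(2\lambda)^{mk}/C_2$ cylinders. Let $y_K$ be its center.

Translate these $J$ cylinders by independent vectors, uniformly distributed in $\overline B(0,2c)$. A given point of $S$ lies in each of the translated sets $E(P)$ with probability at least $2^{-m}\theta'$. The tile $S$ has an $r$-dense subset with at most $(4\lambda^{-n}+1)^m$ points. Split the $J$ cylinders into two halves. The probability that some point of this subset is missed by one of the halves is at most
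$$2(4\lambda^{-qk}+1)^m(1-2^{-m}\theta')^{\lfloor J/2\rfloor}.$$
This is less than $1$ for large $k$, since $J$ grows exponentially with $k$. For a successful choice, each point of $S=\overline B(y_K,c)$ is within $2r=\frac12c\lambda^n$ of two of the points $y_{P'}$. This is ii). It also gives $\operatorname{dist}(y_K,G(K))\le\frac32c\lambda^n\le c$, which is i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $f\in C^\alpha(M)$ and $0<\e\le1$. Composing with a short flow along an inward vector field, we may assume that $f(M)\cap\partial M=\emptyset$. Below, $C$ denotes constants that depend on $f$ but not on $\e$, $r$, $s$ or $p$.

\smallskip\noindent{\bf Step 1. The perturbation.} There are arbitrarily small $r>0$ and $r$-separated points $x_0,\dots,x_{p-1}\in f(M)$ such that $d(f(x_i),x_{i+1})\le r$, with indices modulo $p$. To find them, use a periodic orbit if there is one. Otherwise use the closest pair of points in a long orbit segment, as in the closing arguments of \cite{FHT,JM}.

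Let $\kappa_i$ be the exponential chart centered at $x_i$, and put $F_i=\kappa_{i+1}f\kappa_i^{-1}$. These maps are defined on $\overline B(0,r')$, with $r'=r/C$ chosen so that the sets $\kappa_i^{-1}\overline B(0,r')$ are disjoint. They satisfy $|F_i(0)|\le Cr$ and $[F_i]_\alpha\le A$, where $A$ depends only on $f$. Let $n,c$ be given by Lemma \ref{lemCover}.

For $s<r'/4$, apply that lemma to $x\mapsto s^{-\alpha}F_i(sx)$. We obtain a function $W_i$, which we extend to $\R^m$ with the same bounds, and a covering whose point of level $0$ we call $y^i$. By i), $s^\alpha|y^i|\le C(r+s^\alpha)$. Let $\beta$ be a bump function equal to $1$ on $\overline B(0,\frac14)$ and supported in $\overline B(0,\frac12)$. Define $f_1$ by replacing each $F_i$ with
$$F_i(x)+\beta(x/r')\,s^\alpha\big(W_i(x/s)-y^i\big).$$
The added terms have disjoint supports in $M$. So by \eqref{eqComp},
$$\|f_1-f\|_\alpha\le C\e+C(r+s^\alpha)/r^\alpha .$$
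Choose $r$ and then $s$ so small that the last term is less than $\e$ and
\begin{equation}\label{eqS}
s^{1-\alpha}\le c\lambda^n/4 .
\end{equation}
Each map $x\mapsto s^{-\alpha}\kappa_{i+1}f_1\kappa_i^{-1}(sx)$ now has an $(n,c)$-covering on $K$ whose point of level $0$ is the origin.

\smallskip\noindent{\bf Step 2. Robustness.} Let $g$ be so close to $f_1$ in $C^\alpha(M)$ that, on $K$, the map $G_i(x):=s^{-\alpha}\kappa_{i+1}g\kappa_i^{-1}(sx)$ differs from the corresponding map for $f_1$ by a function $V_i$ with $\|V_i\|_\alpha\le c\lambda^n/4$. Choose a point $\xi_P$ in each cylinder $P$, and add $V_i(\xi_P)$ to the point $y_P$ of the $i$-th covering. Call the result $y^i_P$.

On a cylinder of level $j$, the function $V_i$ oscillates by at most $\frac14c\lambda^{j+n}$. Therefore ii) holds for the new points with $\frac34$ in place of $\frac12$. Also $\operatorname{dist}(y_P^i,G_i(P))\le2c\lambda^j$ and $|y_K^i|\le c/4$.

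\smallskip\noindent{\bf Step 3. The embedding.} Call a pair $(P,P^+)$ of cylinders of level $j\in n\N$ \emph{$i$-matched} if $s^{1-\alpha}P^+\subset\overline B(y^i_P,c\lambda^j)$. By \eqref{eqS}, the pair $(K,K)$ is $i$-matched, and $s^{1-\alpha}P^+$ has diameter at most $\frac14c\lambda^{j+n}$. So for each $i$-matched pair, Step 2 gives two distinct cylinders $P'\subset P$ of level $j+n$ such that
$$s^{1-\alpha}P^+\subset\overline B(y^i_{P'},c\lambda^{j+n}).$$
Fix two such cylinders for each $(i,P,P^+)$ and number them $0$ and $1$. Each of them is $i$-matched with every cylinder of level $j+n$ in $P^+$.

Let $a=(a_{t,l})_{t,l\ge0}\in\mathcal C^\N$. Put $P_{t,0}=K$. Inductively, let $P_{t,l+1}$ be the cylinder numbered $a_{t,l}$ for the triple $(t\bmod p,P_{t,l},P_{t+1,l})$. By induction on $l$, all the pairs $(P_{t,l},P_{t+1,l})$ are $(t\bmod p)$-matched. Let $\{\xi_t\}=\bigcap_lP_{t,l}$. Letting $l\to\infty$ gives $G_t(\xi_t)=s^{1-\alpha}\xi_{t+1}$. In other words, the points $\kappa_t^{-1}(s\xi_t)$ form an orbit of $g$.

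Put $\Phi(a)=\kappa_0^{-1}(s\xi_0)$. Each $P_{0,l}$ depends on finitely many entries of $a$, so $\Phi$ is continuous. The orbit of $\Phi(a)$ determines all the $P_{t,l}$, and hence $a$, so $\Phi$ is injective. By construction $g^p\circ\Phi=\Phi\circ\sigma^p$, where $\sigma$ is the shift. Since $\mathcal C^p$ is homeomorphic to $\mathcal C$, the map $\sigma^p$ is conjugate to $\sigma$.

This holds for all $g$ in a neighborhood of $f_1$, and $\|f_1-f\|_\alpha\le C\e$, which proves the first assertion. For the second, take a product of copies of a non-atomic measure on $\mathcal C$ and use \eqref{eqEntropy}.
\end{proof}

\section{An isolated homeomorphism}

In this section we prove Theorem \ref{T4}. We give $\T^m$ the supremum metric and regard the difference of two nearby maps as an $\R^m$-valued function. By \eqref{eqComp} this does not change the topology.

At each scale of a sequence, our homeomorphism $f$ expands one small cube strongly, while $f^{-1}$ expands strongly near every point away from the image of that cube. A nearby homeomorphism must do the same, and this fixes where it sends the cube.

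\begin{proof}[Proof of Theorem \ref{T4}]
{\bf Step 1. Construction.} Let $(z_k)$ be a dense sequence in $\T^m$. We construct products $f_k$ of $m$ piecewise affine circle homeomorphisms, starting with $f_0=\mathrm{id}$. Suppose that all slopes of the factors of $f_{k-1}$ lie in $[1/L,L]$. Let $\rho=\rho_k$ be the reciprocal of a large integer, and put
$$s=s_k=\omega^{-1}(4\rho),\qquad w=\frac\rho{2L},\qquad s'=\omega^{-1}(w).$$
Since $\omega$ is non-Lipschitz, we may assume that $s<w/8$ and $s'<w$.

Let $h$ be a factor of $f_{k-1}$. Partition its target circle into one \emph{long} interval of length $16\rho$, centered at the corresponding coordinate of $z_k$, and \emph{short} intervals of length $\rho$. For each of these intervals $J$, replace $h$ on $I=h^{-1}(J)$ by an increasing homeomorphism onto $J$ with three affine pieces. The middle piece is concentric with both $I$ and $J$. If $J$ is long, it sends an interval of length $2s$ onto one of length $8\rho$. If $J$ is short, it sends an interval of length $w$ onto one of length $s'$. The middle piece takes up at most half of $I$ and of $J$, so the other slopes lie in $[1/(2L),2L]$. This defines $f_k$.

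By concavity, the new factor sends an interval of length $t$ to one of length at most
$$2Lt+\min\{t,2s\}\,\omega(s)/s\le2Lt+2\omega(t).$$
An interval of length $t$ meets at most $t/\rho+2$ short intervals. The middle piece of each contributes at most $\min\{t,s'\}w/s'\le\min\{\omega(t),w\}$ to the length of its preimage. So the preimage has length at most $3Lt+2\omega(t)$.

Both bounds are at most $3\omega(t)$ for $t\le t_0$, where $t_0$ depends only on $L$ and $\omega$. For $t>t_0$, the lengths of the image and preimage have changed by at most $32L\rho$. We require this to be less than $2^{-k}\omega(t_0)$. Thus $[f_k]_\omega$ and $[f_k^{-1}]_\omega$ stay bounded.

Let $\rho_k\to0$ so fast that $f_k$ and $f_k^{-1}$ converge uniformly to mutually inverse maps $f$ and $f^{-1}$, with
\begin{equation}\label{eqTail}
\|f-f_k\|_\infty\le s_k,\qquad\|f^{-1}-f_k^{-1}\|_\infty\le s_k .
\end{equation}
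Then $f\in\Hom^\omega(\T^m)$. It is a product of circle homeomorphisms, so its topological entropy is zero.

\smallskip\noindent{\bf Step 2. Isolation.} Let $g$ be a homeomorphism near $f$ with $[g-f]_\omega\le\frac14$ and $[g^{-1}-f^{-1}]_\omega\le\frac14$. Fix $k$, and put $x=f_k^{-1}(z_k)$. For $|v|\le s$ we have $f_k(x+v)=z_k+(4\rho/s)v$. Hence, by \eqref{eqTail}, for $|v|=s$,
$$\Big|g(x+v)-g(x)-\frac{4\rho}sv\Big|\le2s+\frac{\omega(s)}4<2\rho .$$
By homotopy invariance of the degree,
\begin{equation}\label{eqOnto}
g(\overline B(x,s))\supset\overline B(g(x),2\rho).
\end{equation}

Suppose that some coordinate of $g(x)$ lies in a short interval. Then $\overline B(g(x),2\rho)$ contains two points $y,y'$ which differ only in that coordinate, where they are the endpoints of the image of the middle piece. They satisfy $|y-y'|=s'$ and $|f_k^{-1}(y)-f_k^{-1}(y')|=w$. Therefore
$$|g^{-1}(y)-g^{-1}(y')|\ge w-2s-\frac{\omega(s')}4>\frac w2>2s ,$$
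which contradicts \eqref{eqOnto}.

So $|g(f_k^{-1}(z_k))-z_k|\le8\rho_k$ for every $k$. Every point of $\T^m$ is the limit of a subsequence of $(z_k)$. Hence $g\circ f^{-1}=\mathrm{id}$, that is, $g=f$.
\end{proof}

\section{Open questions}

The proof of Theorem \ref{T3} uses the exponential growth of $(2\lambda)^{mk}$, which has no counterpart for a modulus such as $t\log(1/t)$. We do not know whether ergodic measures with infinite entropy are generic in the full space $C^\omega(M)$ for every non-Lipschitz $\omega$. Theorem \ref{T1} settles only the closure of the Lipschitz maps.

The copies in Theorem \ref{T1} are measurable, while those in Theorem \ref{T3} are topological. Does a generic map in $C^0(M)$ or $c^\omega(M)$ have an iterate containing a topological copy of the shift on $\mathcal C^\N$? Lemma \ref{lemRefine} lifts each finite walk, but gives no continuous way of lifting infinite ones.

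Theorem \ref{T4} is proved only for tori. Does $\Hom^\omega(M)$ have an isolated point with zero entropy for every $M$?

Finally, infinite topological entropy is also generic in certain Sobolev spaces of homeomorphisms \cite{FHT}. The perturbations in Lemma \ref{lemRich} are spread over all of $M$ and need not be small in a Sobolev norm. We do not know whether Theorem \ref{T1} holds in those spaces.

\begin{thebibliography}{FHT}

\bibitem[BDE]{BDE} R.~Balka, U.~B.~Darji, M.~Elekes, \emph{Hausdorff and packing dimension of fibers and graphs of prevalent continuous maps}, arXiv:1408.2176.

\bibitem[BD]{BD} C.~Bonatti, L.~J.~D\'iaz, \emph{Persistent nonhyperbolic transitive diffeomorphisms}, Ann. of Math. 143 (1996), 357--396.

\bibitem[CT]{CT} E.~Catsigeras, S.~Troubetzkoy, \emph{Ergodic measures with infinite entropy}, arXiv:1901.07221.

\bibitem[CT2]{CT2} E.~Catsigeras, S.~Troubetzkoy, \emph{Invariant measures for typical continuous maps on manifolds}, arXiv:1811.04805.

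\bibitem[CM]{CM} N.~Chandgotia, T.~Meyerovitch, \emph{Borel subsystems and ergodic universality for compact $\mathbb Z^d$-systems via specification and beyond}, arXiv:1903.05716.

\bibitem[FHT]{FHT} E.~de Faria, P.~Hazard, C.~Tresser, \emph{Genericity of infinite entropy for maps with low regularity}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 22 (2021), 601--664.

\bibitem[GL]{GL} P.-A.~Guih\'eneuf, T.~Lefeuvre, \emph{On the genericity of the shadowing property for conservative homeomorphisms}, arXiv:1606.02924.

\bibitem[H]{H} M.~W.~Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem[JM]{JM} C.~J.~P.~Johansson, G.~Mescolini, \emph{Topological entropy is generically infinite for non-Lipschitz velocity fields}, arXiv:2604.01077.

\bibitem[KH]{KH} A.~Katok, B.~Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem[MY]{MY} C.~G.~Moreira, J.-C.~Yoccoz, \emph{Stable intersections of regular Cantor sets with large Hausdorff dimensions}, Ann. of Math. 154 (2001), 45--96.

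\bibitem[Mo]{Mo} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem[PP]{PP} S.~Yu.~Pilyugin, O.~B.~Plamenevskaya, \emph{Shadowing is generic}, Topology Appl. 97 (1999), 253--266.

\bibitem[Y]{Y} K.~Yano, \emph{A remark on the topological entropy of homeomorphisms}, Invent. Math. 59 (1980), 215--220.

\bibitem[ZG]{ZG} P.~Zgliczy\'nski, M.~Gidea, \emph{Covering relations for multidimensional dynamical systems}, J. Differential Equations 202 (2004), 32--58.

\end{thebibliography}
\end{document}
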